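\documentclass[]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\Prob}[1]{\prob\left(#1\right)}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\Exp}[1]{\expec\left[#1\right]}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Upper tails for triangles in scale-free random graphs\\ by vertex deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the phase transition, found by Stegehuis and Zwart, in the upper tail of the triangle count of a Chung--Lu graph whose weights have a regularly varying tail of index $-\alpha$, $\alpha\in(1,2)$. A constant-factor excess of triangles comes from one hub if $\alpha>4/3$, from finitely many hubs if $\alpha=4/3$, and from polynomially many hubs if $\alpha<4/3$. We derive all three cases from one upper bound and one lower bound. Both follow from the deletion lemma of R\"odl and Ruci\'nski, applied to vertices, so that the randomness of the weights and of the edges is handled in a single step. The proof also covers polynomially larger deviations and arbitrary slowly varying corrections, and it corrects a combinatorial factor in the boundary case.
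\end{abstract}

\section{Introduction and main results}
\label{sec:intro}

Random graphs with power-law degrees are standard null models for networks, and the triangle count is the simplest measure of how clustered a network is. When the degrees have infinite variance, such graphs contain polynomially many triangles even though they are sparse. This paper concerns the probability that the count exceeds its mean by a constant factor or more.

For Erd\H{o}s--R\'enyi graphs, this upper tail problem has led to a range of concentration methods, surveyed in \cite{JR02}, and the order of the exponent for triangles was found in \cite{Chatterjee,DK}. In scale-free graphs the cheapest way to deviate is to create vertices of exceptionally high weight, called hubs. For edge counts this was shown in \cite{KM,SZedges}. Stegehuis and Zwart \cite{SZ} treated triangles, and discovered that the number of hubs required changes abruptly at the tail exponent $\alpha=4/3$.

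Their proof for $\alpha\geq 4/3$ has two stages. The first studies the expected number of triangles given the weights. It bounds the empirical weight distribution with an inequality of Wellner \cite{Wellner} and estimates the ten resulting terms. The second stage passes to the actual count through an inequality of Chatterjee \cite{Chatterjee}. For $\alpha<4/3$ they give a separate argument, which sorts the triangles into types by the weights of their vertices. The recent extension to cliques by Michielan, Stegehuis and Zwart \cite{MSZ}, which finds the order of magnitude of the tail, keeps the two-stage scheme.

In this paper, we avoid conditioning on the weight sequence. Without that conditioning, vertex-disjoint triangles are still independent. The deletion lemma of R\"odl and Ruci\'nski \cite{RR}, a direct consequence of Markov's inequality, then shows that almost all of the excess triangles pass through a small set of vertices. The same lemma bounds the number of triangles through a vertex in terms of its weight. Together, these facts force the excess to come from hubs. We need no other concentration inequality and no variance computation.

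\paragraph{Notation.} Limits are taken as $n\to\infty$ unless stated otherwise, and $a_n\sim b_n$ means $a_n/b_n\to1$. We write $I(\cdot)$ for an indicator, $x\wedge y=\min(x,y)$ and $x^+=\max(x,0)$.

\subsection{Model description}

We use the model of \cite{SZ}. The vertices $1,\dots,n$ carry i.i.d.\ non-negative weights $W_1,\dots,W_n$, distributed as $W$. Their distribution function $F$ is continuous, so that $W>0$ almost surely, and
\[
\bar F(x)=\Prob{W>x}=x^{-\alpha}L(x),\qquad \alpha\in(1,2),
\]
with $L$ slowly varying. Put $\mu=\Exp{W}$ and $Z_i=W_i/n$. Given the weights, the edges $\{i,j\}$ appear independently with probabilities $p(W_i,W_j)$, where
\[
p(x,y)=\frac{xy}{\mu n}\wedge 1 .
\]
Thus three vertices with weights $x,y,z$ form a triangle with probability $f_n(x,y,z)=p(x,y)p(y,z)p(x,z)$. Let $\triangle_n$ be the number of triangles, let $m_n=\Exp{\triangle_n}$, and let $\nu(du)=\alpha u^{-\alpha-1}du$ on $(0,\infty)$. The asymptotics of $m_n$ are known \cite{JLS,SZ}; Appendix~\ref{app} contains a proof.

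\begin{lemma}\label{lem:mean}
The constant $H=\frac16\int f_1\,d\nu^{\otimes3}$ is finite, and
\[
m_n\sim Hn^3\bar F(\sqrt n)^3=n^{3-3\alpha/2+o(1)}.
\]
If $b/\sqrt n\to\infty$, then the triangles with a vertex of weight above $b$ contribute $o(m_n)$ to $m_n$.
\end{lemma}

\subsection{Main results and discussion}

We study the event $\{\triangle_n>m_n+x_n\}$, where throughout the paper the excess $x_n$ satisfies
\begin{equation}\label{eq:xn}
x_n=n^{\gamma+o(1)}\qquad\text{and}\qquad m_n=O(x_n).
\end{equation}
In particular, $\gamma\geq3-3\alpha/2$. The basic example is $x_n=am_n$ with $a>0$. In that example the cases $\gamma<1$, $\gamma=1$ and $\gamma>1$ correspond to $\alpha>4/3$, $\alpha=4/3$ and $\alpha<4/3$.

Following \cite{SZ}, we describe the effect of hubs by the functions
\[
\varphi(z)=\Exp{W\Big(\frac{zW}{\mu}\wedge1\Big)},\qquad
\psi(z,z')=\Exp{\Big(\frac{zW}{\mu}\wedge1\Big)\Big(\frac{z'W}{\mu}\wedge1\Big)},
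\]
\begin{equation}\label{eq:K}
K_l(z_1,\dots,z_l)=\frac1{2\mu}\sum_{i\leq l}\varphi(z_i)^2+\sum_{i<j\leq l}\psi(z_i,z_j),\qquad K_0=0.
\end{equation}
We will see that $l$ hubs with weights $nz_1,\dots,nz_l$ add about $nK_l(z_1,\dots,z_l)$ triangles. The function $K_l$ is symmetric, continuous and non-decreasing on $[0,\infty]^l$, and its maximum is
\[
\kappa_l=l\mu/2+\tbinom l2 .
\]
For a single hub we write
\[
h_n(w)=\frac{n^2}2\Exp{f_n(W_1,W_2,w)},\qquad g_n(w)=nK_1(w/n),\qquad \tau(\rho)=1-2(\alpha-1)(1-\rho).
\]
The following lemma is also proven in Appendix~\ref{app}.

\begin{lemma}\label{lem:hub}
{\rm(i)} The function $\varphi$ is regularly varying at $0$ with index $\alpha-1$. Hence, if $w_n=n^{\rho+o(1)}$ with $\rho<1$, then
\[
g_n(w_n)=n^{\tau(\rho)+o(1)}\qquad\text{and}\qquad g_n(\lambda w_n)\sim\lambda^{2\alpha-2}g_n(w_n)\quad\text{for all }\lambda>0.
\]
{\rm(ii)} We have $h_n\leq g_n$. For fixed $\rho\in(1/2,1)$, we have $h_n(w)\sim g_n(w)$ uniformly in $w\geq n^\rho$, even if the expectation defining $h_n$ is restricted to $\{W_1,W_2\leq\sqrt{\mu n}\}$.
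\end{lemma}

The largest weight is typically $n^{1/\alpha+o(1)}$. A vertex of that weight lies in far fewer than $m_n$ triangles, because
\begin{equation}\label{eq:gap}
3-\frac{3\alpha}2-\tau(1/\alpha)=\frac{(2-\alpha)^2}{2\alpha}>0 .
\end{equation}

\paragraph*{The case $\alpha>4/3$: one hub}
Let $c_n=\inf\{c:h_n(c)\geq x_n\}$ be the weight at which one vertex is expected to supply the whole excess.

\begin{theorem}\label{thm:single}
If \eqref{eq:xn} holds with $\gamma<1$, then
\[
\Prob{\triangle_n>m_n+x_n}\sim n\Prob{W>c_n}.
\]
\end{theorem}

For $\alpha>4/3$ and $x_n=am_n$, the threshold $c_n$ is the quantity $c_a(n)$ of \cite{SZ}, and the statement is exactly \cite[Theorem 1.3]{SZ}.

\paragraph*{The case $\alpha<4/3$: polynomially many hubs}
When the excess is much larger than $n$, the cheapest strategy is to join about $\sqrt{2x_n/n}$ hubs to almost all vertices.

\begin{theorem}\label{thm:many}
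If \eqref{eq:xn} holds with $1<\gamma<3$, then
\[
\lim_{n\to\infty}\frac{\log\Prob{\triangle_n>m_n+x_n}}{\sqrt{2x_n/n}\,\log n}=\frac{3-\gamma}2-\alpha .
\]
\end{theorem}

Suppose that $\alpha<4/3$ and $\bar F(x)\sim Cx^{-\alpha}$, and take $m_n+x_n=(C^3H+a)n^{3-3\alpha/2}$. Then $x_n\sim an^{3-3\alpha/2}$ and the limit equals $-\alpha/4$, which is \cite[Theorem 1.4]{SZ}. Theorem~\ref{thm:many} does not need the assumption $W\geq1$ made there, and it allows a general $L$, an extension anticipated in \cite{SZ}.

\paragraph*{The boundary $\alpha=4/3$: finitely many hubs}
For a linear excess, the constants $\kappa_l$ determine the number of hubs.

\begin{theorem}\label{thm:boundary}
Suppose that $m_n=O(n)$ and $x_n\sim\xi n$, where $\kappa_{k-1}<\xi<\kappa_k$ for some $k\geq1$. Then $V(\xi)=\nu^{\otimes k}(K_k\geq\xi)$ is positive and finite, and
\[
\Prob{\triangle_n>m_n+x_n}\sim\frac{V(\xi)}{k!}\big(n\bar F(n)\big)^k .
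\]
\end{theorem}

The setting of \cite[Theorem 1.5]{SZ} is $\bar F(x)\sim Cx^{-4/3}$ and $x_n=am_n$. There $\xi=aC^3H$, and the hypothesis of that theorem implies $\kappa_{k-1}<\xi<\kappa_k$ for its number of hubs $k=k(a)$. Put $\eta=\inf\{z:K_k(z,\infty,\dots,\infty)\geq\xi\}$, and let $X_1,\dots,X_k$ be i.i.d.\ with $\Prob{X_i>x}=(x/\eta)^{-\alpha}$ for $x\geq\eta$. Since $\{K_k\geq\xi\}\subseteq[\eta,\infty]^k$, our formula can be written as
\[
\Prob{\triangle_n>(1+a)m_n}\sim\frac1{k!}\,\Prob{K_k(X_1,\dots,X_k)\geq\xi}\big(n\Prob{W>\eta n}\big)^k .
\]
The arXiv version of \cite{SZ} states this without the factor $1/k!$. The factor is needed, because there are $\binom nk$ ways to choose the hubs rather than $n^k$.

\paragraph*{Larger deviations}
The two remaining theorems of \cite{SZ} are also special cases. Theorem~\ref{thm:single} with $x_n=n^\theta m_n$ and $0<\theta<3\alpha/2-2$ gives \cite[Theorem 1.6]{SZ}. Theorem~\ref{thm:many} with $m_n+x_n=an^\gamma$ and $\max(1,3-3\alpha/2)<\gamma<3$ gives \cite[Theorem 1.7]{SZ}.

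\subsection{Organization of the paper}

Section~\ref{sec:reduction} bounds $\triangle_n$ from above and below in terms of the hubs, and proves Theorem~\ref{thm:single}. The same two bounds give Theorem~\ref{thm:boundary} in Section~\ref{sec:boundary} and Theorem~\ref{thm:many} in Section~\ref{sec:many}. Appendix~\ref{app} derives Lemmas~\ref{lem:mean} and~\ref{lem:hub} from Karamata's theorem. No result of \cite{SZ} is used.

\section{Heavy-tailed large deviations by vertex deletion}
\label{sec:reduction}

The proof of Theorem~\ref{thm:single} has four steps, one in each subsection.
\begin{enumerate}
\item We recall the deletion lemma and its proof.
\item We apply it to common neighbors, to the triangles at a vertex, and to all triangles. This bounds $\triangle_n$ from above by $m_n$ plus the contribution of the hubs.
\item A non-negative variable that almost never exceeds its mean by much must be close to its mean. This turns the upper bounds into a matching lower bound.
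\item We compute the probability that a large enough hub exists.
\end{enumerate}

\subsection{The deletion lemma}

The next lemma and its proof go back to R\"odl and Ruci\'nski \cite{RR}. Its use as a tail bound was developed by Janson and Ruci\'nski \cite{JR02,JR04}.

\begin{lemma}\label{lem:deletion}
Let $\mathcal H$ be a random family of $d$-element subsets of a finite set. Suppose that the events $\{A_i\in\mathcal H\}$ are mutually independent whenever the sets $A_i$ are pairwise disjoint. Let $\Delta$ be the largest number of members of $\mathcal H$ that contain a common point, and let $M\geq\expec|\mathcal H|$. Then, for every $\delta>0$ and every integer $r\geq1$,
\[
\Prob{|\mathcal H|>(1+\delta)M+dr\Delta}\leq(1+\delta)^{-r}.
\]
\end{lemma}

\begin{proof}
We may assume $M>0$. Let $Y$ count the sequences of $r$ pairwise disjoint members of $\mathcal H$. By independence, $\Exp{Y}\leq M^r$. Deleting the points of at most $r$ members destroys at most $dr\Delta$ members. On the event in question, we can therefore build such a sequence with more than $(1+\delta)M$ choices at each step, so $Y>(1+\delta)^rM^r$. Now apply Markov's inequality.
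\end{proof}

\subsection{Excess triangles come from hubs}

Fix $b>0$, $\delta\in(0,1]$ and an integer $r\geq1$, and put $q=(1+\delta)^{-r}$. Call a vertex a \emph{hub} if its weight exceeds $b$, and \emph{ordinary} otherwise. Let $N$ be the number of hubs. For distinct vertices $u$ and $v$, let
\begin{itemize}
\item $D_{uv}$ be the number of common neighbors of $u$ and $v$,
\item $T_v$ be the number of triangles that contain $v$ and whose other two vertices are ordinary,
\item $T$ be the number of triangles with three ordinary vertices.
\end{itemize}
Each count will control the quantity $\Delta$ for the next one. Inductions of this kind are familiar from \cite{KV,JR04}. The errors are expressed through the non-decreasing function
\[
R(w)=2b\,\varphi(w/n)/\mu+r .
\]
Conditioning on some of the weights always means fixing them at arbitrary positive values.

\begin{lemma}\label{lem:three}
For all distinct vertices $u$ and $v$,
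\begin{align}
\Prob{D_{uv}>(1+\delta)n\psi(Z_u,Z_v)+r\mid W_u,W_v}&\leq q,\label{eq:D}\\
\Prob{T_v>(1+\delta)g_n(W_v)+2rR(W_v)\mid W_v}&\leq nq,\label{eq:Tv}\\
\Prob{T>(1+\delta)m_n+6rg_n(b)+6r^2R(b)}&\leq2n^2q.\label{eq:T}
\end{align}
\end{lemma}

\begin{proof}
Construct the graph from the weights and independent uniform variables $U_{ij}$ on $[0,1]$, by joining $i$ and $j$ when $U_{ij}\leq p(W_i,W_j)$. We apply Lemma~\ref{lem:deletion} with $d=1,2,3$. In each case, once the indicated weights are fixed, the events attached to disjoint sets depend on disjoint collections of the remaining variables. They are therefore independent.

For \eqref{eq:D}, let $\mathcal H$ consist of the common neighbors of $u$ and $v$, viewed as singletons. Then $\Delta\leq1$, and we may take $M=n\psi(Z_u,Z_v)$.

For \eqref{eq:Tv}, let $\mathcal H$ consist of the pairs of ordinary vertices that form a triangle with $v$. Since $h_n\leq g_n$, we may take $M=g_n(W_v)$. The definitions give $\psi(z,z')\leq z\varphi(z')/\mu$, so $n\psi(Z_u,Z_v)\leq b\varphi(Z_v)/\mu$ when $u$ is ordinary. By \eqref{eq:D}, outside an event of conditional probability at most $(n-1)q$,
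\[
\Delta\leq\max_{u\neq v\text{ ordinary}}D_{uv}\leq R(W_v).
\]

For \eqref{eq:T}, let $\mathcal H$ consist of the triangles of ordinary vertices, and take $M=m_n$. By \eqref{eq:Tv}, outside an event of probability at most $n^2q$,
\[
\Delta\leq\max_{v\text{ ordinary}}T_v\leq2g_n(b)+2rR(b).\qedhere
\]
\end{proof}

Write $K_{\rm hub}=K_N(Z_v:v\text{ is a hub})$. The upper bounds in all three theorems follow from the next inequality.

\begin{proposition}\label{prop:upper}
Let $w\in[b,\infty]$. Outside an event of probability at most $4n^2q$, the following holds. If $N\leq r$ and no weight exceeds $w$, then
\begin{equation}\label{eq:upper}
\triangle_n\leq(1+\delta)(m_n+nK_{\rm hub})+6rg_n(b)+9r^2R(w).
\end{equation}
\end{proposition}

\begin{proof}
A triangle contains no hub, one hub, or at least two hubs. Hence
\[
\triangle_n\leq T+\sum_{v\text{ hub}}T_v+\sum_{u<v\text{ hubs}}D_{uv}.
\]
With probability at least $1-4n^2q$, none of the events in Lemma~\ref{lem:three} occurs for any $u,v$. The leading terms of the resulting bounds add up to $(1+\delta)(m_n+nK_{\rm hub})$. The other terms add up to at most $6rg_n(b)+6r^2R(b)+2r^2R(w)+r^3$, and $r\leq R(b)\leq R(w)$.
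\end{proof}

Except in the upper bound of Section~\ref{sec:many}, we use the parameters
\begin{equation}\label{eq:parameters}
r=\lceil\log^2n\rceil,\qquad b=n^\rho,\qquad\text{with $\rho\in(1/2,1)$ and $\delta$ fixed.}
\end{equation}
Then $q$ decays faster than any power of $n$. Moreover, by Lemma~\ref{lem:hub}(i) and because $\tau(\rho)>2-\alpha>0$,
\begin{equation}\label{eq:error}
\sup_{w\geq b}\frac{r^2R(w)}{g_n(w)}\leq\frac{4r^2b}{n\varphi(b/n)}+\frac{r^3}{g_n(b)}
=n^{-(2-\alpha)(1-\rho)+o(1)}+n^{-\tau(\rho)+o(1)}\to0 .
\end{equation}

\subsection{Hubs create the predicted number of triangles}

As in \cite{SZ}, the lower bounds come from planting hubs.

\begin{proposition}\label{prop:lower}
Assume \eqref{eq:xn} and fix $\varepsilon>0$. Let $1\leq l=o(n)$, and let $B\geq n^{1/\alpha}$ satisfy $n\bar F(B)\to0$. Let $A_n$ be an event determined by $W_1,\dots,W_l$, on which these weights all exceed $B$ and $nK_l(Z_1,\dots,Z_l)\geq(1+\varepsilon)x_n$. Then
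\[
\Prob{\triangle_n>m_n+x_n}\geq(1-o(1))\binom nl\Prob{A_n}.
\]
\end{proposition}

\begin{proof}
Use \eqref{eq:parameters} with $\rho=1/\alpha$, and put $J=\{l+1,\dots,n\}$. Condition on values of $W_1,\dots,W_l$ for which $A_n$ holds. Consider the following counts $X$ and targets $y$:
\begin{itemize}
\item the number of triangles of ordinary vertices in $J$, with $y=m_n$;
\item for each $v\leq l$, the number of triangles formed by $v$ and two ordinary vertices in $J$, with $y=g_n(W_v)$;
\item for each $u<v\leq l$, the number of common neighbors of $u$ and $v$ in $J$, with $y=n\psi(Z_u,Z_v)$.
\end{itemize}
For large $n$ we have $B\geq\sqrt{\mu n}$, so the vertices $1,\dots,l$ are pairwise adjacent. The counts therefore sum to at most $\triangle_n$, while the targets sum to $S=m_n+nK_l(Z_1,\dots,Z_l)$. The estimates below are uniform in $u$, $v$ and the fixed weights.

Each target tends to infinity. For the third kind this holds because $y\geq n\bar F(\sqrt{\mu n})=n^{1-\alpha/2+o(1)}$, which also shows that $r=o(y)$. Since $|J|\sim n$, each count satisfies $\Exp{X}\sim y$. This follows from Lemma~\ref{lem:mean}, Lemma~\ref{lem:hub}(ii) and the definition of $\psi$, respectively.

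The law of a count depends only on those fixed weights that appear in its target, and the counts are bounded by $T$, $T_v$ and $D_{uv}$, respectively. So the bounds of Lemma~\ref{lem:three} apply to them. The additive errors in that lemma are $o(y)$, by \eqref{eq:error} and because $rg_n(b)=o(m_n)$ by \eqref{eq:gap}. Thus $\Prob{X>(1+2\delta)y}\leq2n^2q$ for large $n$. As $X\leq n^3$,
\[
\Exp{(y-X)^+}=y-\Exp{X}+\Exp{(X-y)^+}\leq o(y)+2\delta y+2n^5q .
\]
Since $\delta$ is arbitrary, the left-hand side is $o(y)$. Summing over all counts gives $\Exp{(S-\triangle_n)^+}=o(S)$.

Because $S\geq m_n+(1+\varepsilon)x_n$ and $m_n=O(x_n)$, the ratio $(m_n+x_n)/S$ is bounded above by a constant less than $1$. By Markov's inequality, $\triangle_n>m_n+x_n$ with conditional probability $1-o(1)$. Also, with probability at least $1-n\bar F(B)\to1$, no weight in $J$ exceeds $B$. Removing the conditioning, we get
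\[
\Prob{\triangle_n>m_n+x_n,\ \{i:W_i>B\}=\{1,\dots,l\}}\geq(1-o(1))\Prob{A_n}.
\]
The same holds for each of the $\binom nl$ sets of $l$ vertices, and the corresponding events are disjoint.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:single}}

Define $\beta$ by $\tau(\beta)=\gamma$. Since $3-3\alpha/2\leq\gamma<1$, \eqref{eq:gap} gives $1/\alpha<\beta<1$. The function $h_n$ is continuous and non-decreasing. Lemma~\ref{lem:hub} therefore shows that $c_n=n^{\beta+o(1)}$ and $h_n(c_n)=x_n$ for large $n$, and then that
\begin{equation}\label{eq:cn}
g_n(\lambda c_n)\sim\lambda^{2\alpha-2}x_n\qquad\text{for all }\lambda>0 .
\end{equation}
Note also that $n\bar F(c_n)=n^{1-\alpha\beta+o(1)}\to0$.

\medskip\noindent\textit{Lower bound.}
Fix $\lambda>1$. By \eqref{eq:cn}, Proposition~\ref{prop:lower} applies with $l=1$, $B=\lambda c_n$ and $A_n=\{W_1>B\}$. It gives
\[
\Prob{\triangle_n>m_n+x_n}\geq(1-o(1))\,n\bar F(\lambda c_n)\sim\lambda^{-\alpha}n\bar F(c_n).
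\]

\medskip\noindent\textit{Upper bound.}
Fix $\lambda\in(0,1)$. Use \eqref{eq:parameters} with $\rho<\beta$ so close to $\beta$ that $2(1-\alpha\rho)<1-\alpha\beta$. Then
\[
\Prob{N\geq2}\leq\big(n\bar F(b)\big)^2=o\big(n\bar F(c_n)\big).
\]
Apply Proposition~\ref{prop:upper} with $w=\lambda c_n$. We have $rg_n(b)=o(x_n)$ because $\tau(\rho)<\gamma$, and $r^2R(w)=o(x_n)$ by \eqref{eq:error} and \eqref{eq:cn}. If $N\leq1$ and no weight exceeds $w$, then $nK_{\rm hub}\leq g_n(w)$, so the right-hand side of \eqref{eq:upper} is at most
\[
(1+\delta)\big(m_n+\lambda^{2\alpha-2}x_n\big)+o(x_n).
\]
As $m_n=O(x_n)$, this is less than $m_n+x_n$ if $\delta$ is small and $n$ is large. Hence
\[
\Prob{\triangle_n>m_n+x_n}\leq n\bar F(\lambda c_n)+\Prob{N\geq2}+4n^2q\sim\lambda^{-\alpha}n\bar F(c_n).
\]
Letting $\lambda\to1$ in both bounds proves the theorem. \qed

\medskip
By \eqref{eq:cn}, $\varphi(c_n/n)\sim\sqrt{2\mu x_n/n}$. A regularly varying function of non-zero index has a regularly varying asymptotic inverse \cite[Theorem 1.5.12]{BGT}. So if $x_n$ is regularly varying, then $c_n$ and the tail probability are too, with indices $\beta$ and $1-\alpha\beta$. For $x_n=n^\theta m_n$ we get $\beta=(\alpha+2\theta)/(4(\alpha-1))$, which gives the remaining assertions of \cite[Theorem 1.6]{SZ}.

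\section{The boundary case}
\label{sec:boundary}

We first compute the probability that $k$ given vertices are heavy enough.

\begin{lemma}\label{lem:V}
The function $V(y)=\nu^{\otimes k}(K_k\geq y)$ is positive, finite and continuous on $(\kappa_{k-1},\kappa_k)$. For each $y$ in this interval there is an $\eta_y>0$ such that $\{K_k\geq y\}\subseteq(\eta_y,\infty]^k$, and
\[
\Prob{K_k(Z_1,\dots,Z_k)\geq y}\sim V(y)\bar F(n)^k .
\]
\end{lemma}

\begin{proof}
Since $K_k(0,\infty,\dots,\infty)=\kappa_{k-1}<y$, the number $\eta_y$ exists by continuity, monotonicity and symmetry. Hence $V(y)<\infty$. Since $K_k(\infty,\dots,\infty)>y$, also $V(y)>0$.

Suppose that $K_k(z)=y$ with $z\in(0,\infty)^k$. As $y<\kappa_k$, we have $\Prob{z_iW<\mu}>0$ for some $i$. For $t>1$ this gives $\varphi(tz_i)>\varphi(z_i)$, and so $K_k(tz)>y$. Each ray from the origin thus meets the level set $\{K_k=y\}$ at most once, so this set has Lebesgue measure zero. In particular, $V$ is continuous.

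Finally, on $(\eta_y,\infty)$ the law of $W/n$ divided by $\bar F(n)$ converges weakly to $\nu$. The $k$-fold products converge as well, and the boundary of $\{K_k\geq y\}$ is a null set for the limit. This proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
\textit{Lower bound.}
Fix $y\in(\xi,\kappa_k)$. Proposition~\ref{prop:lower} with $l=k$, $B=\eta_yn$ and $A_n=\{K_k(Z_1,\dots,Z_k)\geq y\}$ gives
\[
\Prob{\triangle_n>m_n+x_n}\geq(1-o(1))\frac{V(y)}{k!}\big(n\bar F(n)\big)^k .
\]

\textit{Upper bound.}
Fix $y\in(\kappa_{k-1},\xi)$. Use \eqref{eq:parameters} with $\rho$ so close to $1$ that $(k+1)(1-\alpha\rho)<k(1-\alpha)$. Then $\Prob{N>k}\leq(n\bar F(b))^{k+1}=o((n\bar F(n))^k)$.

Apply Proposition~\ref{prop:upper} with $w=\infty$. Both error terms in \eqref{eq:upper} are $o(n)$, because $\tau(\rho)<1$ and $R(\infty)=2b+r$. Suppose that $N\leq k$ and that $K_k<y$ for every set of $k$ vertices. Then $K_{\rm hub}<y$, so the right-hand side of \eqref{eq:upper} is at most $(1+\delta)(m_n+yn)+o(n)$. This is less than $m_n+x_n$ if $\delta$ is small and $n$ is large. Hence
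\[
\Prob{\triangle_n>m_n+x_n}\leq\binom nk\Prob{K_k(Z_1,\dots,Z_k)\geq y}+\Prob{N>k}+4n^2q
\sim\frac{V(y)}{k!}\big(n\bar F(n)\big)^k .
\]
Now let $y\to\xi$ in both bounds.
\end{proof}

\section{Polynomially many hubs}
\label{sec:many}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Put $k=\sqrt{2x_n/n}=n^{(\gamma-1)/2+o(1)}$. For fixed $\lambda>0$, let $l=\lceil\lambda k\rceil$, so that $l\to\infty$ and $l=o(n)$. Since $(n/l)^l\leq\binom nl\leq(en/l)^l$, every sequence $t=n^{1+o(1)}$ satisfies
\begin{equation}\label{eq:cost}
\log\Big[\binom nl\bar F(t)^l\Big]\sim\lambda\Big(\frac{3-\gamma}2-\alpha\Big)k\log n .
\end{equation}

\textit{Lower bound.}
Let $\lambda>1$, $B=n\log n$ and $A_n=\{W_1,\dots,W_l>B\}$. On $A_n$,
\[
nK_l(Z_1,\dots,Z_l)\geq n\binom l2\psi(\log n,\log n)\sim\lambda^2x_n .
\]
Proposition~\ref{prop:lower} gives $\Prob{\triangle_n>m_n+x_n}\geq(1-o(1))\binom nl\bar F(B)^l$.

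\textit{Upper bound.}
Let $\lambda<1$. Apply Proposition~\ref{prop:upper} with $r=\lceil k\log^2n\rceil$, $b=n/\log^5n$ and $w=\infty$. Since $g_n\leq\mu n/2$ and $1<\gamma<3$, the error terms in \eqref{eq:upper} are
\[
O(rn+r^2b+r^3)=O\Big(nk\log^2n+\frac{nk^2}{\log n}+k^3\log^6n\Big)=o(nk^2)=o(x_n).
\]
If $N<l$, then $N\leq r$ and $nK_{\rm hub}\leq n\kappa_l\sim\lambda^2x_n$. The right-hand side of \eqref{eq:upper} is then less than $m_n+x_n$, if $\delta$ is a small constant and $n$ is large. Hence
\[
\Prob{\triangle_n>m_n+x_n}\leq\Prob{N\geq l}+4n^2q\leq\binom nl\bar F(b)^l+4n^2(1+\delta)^{-k\log^2n}.
\]
By \eqref{eq:cost}, the last term is negligible compared with the first.

Apply \eqref{eq:cost} to both bounds and let $\lambda\to1$.
\end{proof}

\appendix

\section{Proofs of the lemmas in Section~\ref{sec:intro}}
\label{app}

We use Karamata's theorem for truncated moments \cite[Section 1.6]{BGT}. It states that, for $0<s<\alpha<t$ and as $x\to\infty$,
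\begin{equation}\label{eq:karamata}
\Exp{W^tI(W\leq x)}\sim\frac{\alpha}{t-\alpha}x^t\bar F(x),\qquad
\Exp{W^sI(W>x)}\sim\frac{\alpha}{\alpha-s}x^s\bar F(x).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
Let $\nu_n$ be the law of $W/\sqrt n$ divided by $\bar F(\sqrt n)$. Then $\nu_n\to\nu$ vaguely on $(0,\infty)$, and
\[
m_n=\binom n3\bar F(\sqrt n)^3\int f_1\,d\nu_n^{\otimes3}.
\]
Put $\varepsilon=(2-\alpha)/3$ and $\chi(u)=u^{\alpha+\varepsilon}\wedge u^{\alpha-\varepsilon}$. By \eqref{eq:karamata}, $\int\chi\,d\nu_n\to2\alpha/\varepsilon=\int\chi\,d\nu$. The finite measures $\chi\,d\nu_n$ therefore converge weakly to $\chi\,d\nu$ on $(0,\infty)$, and so do their threefold products. For the first claim, it now suffices to show that the continuous function $f_1/\chi^{\otimes3}$ is bounded.

Given $u_1,u_2,u_3>0$, write $\chi(u_i)=u_i^{s_i}$ with $s_i=\alpha\pm\varepsilon$. For $\{i,j,k\}=\{1,2,3\}$, the number $t_{ij}=(s_i+s_j-s_k)/2$ lies in $[0,1]$, and $t_{ij}+t_{ik}=s_i$. Since $x\wedge1\leq x^t$ for $t\in[0,1]$,
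\[
f_1(u_1,u_2,u_3)\leq\prod_{i<j}\Big(\frac{u_iu_j}{\mu}\Big)^{t_{ij}}\leq\max(1,\mu^{-3})\,\chi(u_1)\chi(u_2)\chi(u_3).
\]
The second claim follows from the same bound, because $\int_{b/\sqrt n}^\infty\chi\,d\nu_n\to0$ by tightness.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hub}]
(i) Put $x=\mu/z$. By \eqref{eq:karamata}, as $z\downarrow0$,
\[
\varphi(z)=x^{-1}\Exp{W^2I(W\leq x)}+\Exp{WI(W>x)}\sim\frac{\alpha}{(2-\alpha)(\alpha-1)}\,x\bar F(x).
\]
So $\varphi$ has index $\alpha-1$ at $0$. The claims about $g_n(w)=n\varphi(w/n)^2/(2\mu)$ follow.

(ii) We factorize the integrand, as is done in \cite{SZ,MSZ}. We have
\[
f_n(W_1,W_2,w)\leq\frac1{\mu n}\,W_1p(W_1,w)\cdot W_2p(W_2,w),
\]
with equality when $W_1,W_2\leq\sqrt{\mu n}$. Since $\Exp{Wp(W,w)}=\varphi(w/n)$, this gives $h_n\leq g_n$. Restricting to $W\leq\sqrt{\mu n}$ lowers $\Exp{Wp(W,w)}$ by at most
\[
\Exp{WI(W>\sqrt{\mu n})}\leq\varphi\big(\sqrt{\mu/n}\big)=o\big(\varphi(n^{\rho-1})\big),
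\]
where the last step uses (i) and $\rho>1/2$. As $\varphi$ is non-decreasing, this is $o(\varphi(w/n))$ uniformly in $w\geq n^\rho$.
\end{proof}

\end{document}
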